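\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\red}{{\operatorname{red}}}

\title[Log-canonical forms and the geometric series]
{Log-canonical forms on quasihomogeneous varieties and the geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14J17, 32S20, 32S25}
\keywords{log canonical singularity, plurigenus, quasihomogeneous
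singularity, $\C^*$-action, graded algebra}

\begin{document}

\begin{abstract}
Flenner and Zaidenberg described the logarithmic and the $L^2$
pluricanonical forms on a normal quasihomogeneous affine variety in terms
of their degrees. We give a short proof of their theorem in its full
generality. The $L^2$ case is the convergence criterion for a geometric
series, and the logarithmic case follows by taking powers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a reduced divisor $D$ on a normal complex variety $X$, and a
resolution $\sigma:X'\to X$ on which $\sigma^{-1}(D\cup\Sing X)_\red$ is a
simple normal crossing (SNC) divisor $\sum E_i$. Flenner and Zaidenberg
\cite{FZ} studied the sheaves
$$
\cL^m_{X,D}=\sigma_*\cO_{X'}\bigl(mK_{X'}+m\textstyle\sum E_i\bigr),\qquad
\cL^{2,m}_{X,D}=\sigma_*\cO_{X'}\bigl(mK_{X'}+(m-1)\textstyle\sum E_i\bigr)
$$
of logarithmic and of $L^2$ pluricanonical forms. These sheaves detect log
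canonical and log terminal singularities, and they define the plurigenera
of an isolated singularity.

The main theorem of \cite{FZ} computes them on $V=\Spec A$, where
$A=\bigoplus_{\nu\ge0}A_\nu$ is a normal graded algebra and $D$ is
invariant under the resulting $\C^*$-action. Put $V_0=V(A_+)$ and
$V^*=V\setminus V_0$. The theorem says: \emph{if $D$ contains the
divisorial part of $V_0$, then}
$$
H^0(V,\cL^m_{V,D})=H^0(V^*,\cL^m_{V,D})_{\ge0},\qquad
H^0(V,\cL^{2,m}_{V,D})=H^0(V^*,\cL^{2,m}_{V,D})_{>0}.
$$
When $V^*$ is smooth, $D\cap V^*$ is SNC and $D$ has a homogeneous equation
of degree $d$, the two modules become $(\omega_A^{[m]})_{\ge md}$ and
$(\omega_A^{[m]})_{>(m-1)d}$. The complete statement consists of
Theorems 2.10 and 2.15 of \cite{FZ}, and includes an assertion on the
singularities of the weighted blowup. We prove all of it in \ref{main},
\ref{formulas} and \ref{blowup} below.

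The proof has two steps. A homogeneous $m$-canonical form $\eta$ of degree
$k$ defines a measure $|\eta|^{2/m}$. A neighbourhood of a point of $V_0$
is, up to a null set, a union of shells that are rescaled copies of one
another. Its measure is therefore a multiple of
$\sum_j4^{-jk/m}$, and this series converges exactly when $k>0$. That is the
$L^2$ case. Next, for a suitable function $h$ of degree $e>0$, the form
$\eta$ is logarithmic if and only if all the forms $h\eta^N$ are $L^2$. The
inequalities $e+Nk>0$, $N\ge1$, say that $k\ge0$. That is the logarithmic
case.

The proof in \cite{FZ} passes to the weighted blowup, presents its charts
as cyclic quotients of products $Y\times\C$, and uses the behaviour of both
sheaves under birational maps, products and finite quotients
\cite[1.9, 1.12, 1.13, 2.4, 2.12]{FZ}. None of this is needed here. The
weighted blowup appears only in the last subsection, where the assertion
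about it is deduced from the degree criterion.

Special cases have a long history. The criterion for rational singularities
is due to Flenner \cite{Fl} and Kei-ichi Watanabe \cite{KeWa}, and
plurigenera of quasihomogeneous singularities were computed by Kimio
Watanabe \cite{KiWa} and Morales \cite{Mo}. Criteria for log terminality in
terms of $\Proj A$ were given by Tomari \cite{To} and Koll\'ar
\cite[42]{Ko2}. Closest to our argument is a lemma of Collins and
Sz\'ekelyhidi \cite[Lemma 6.1]{CS}. They consider a $\Q$-Gorenstein cone that is log
terminal off its vertex, and show by integrating the volume form that the
vertex is log terminal if and only if this form has positive weight. Our
first step is their scaling argument, applied to an arbitrary homogeneous
form and at an arbitrary point of $V_0$. The integrability criterion behind
it is Sakai's \cite[Thm.~2.1]{Sa}. Our second step is a version of the
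familiar passage from log terminal to log canonical by a small perturbation
(see \cite{Ko1}; compare also the proof of \cite[1.19]{FZ}). The
contribution of this note is to show that these two devices prove the whole
theorem, with no assumption on $K_V$, on $A_0$ or on the singularities of
$V^*$.

Section 1 recalls the definitions and proves the one lemma we need.
Section 2.1 contains the proof just sketched, and Sections 2.2 and 2.3 derive
the remaining assertions. No result of \cite{FZ} is used; its statements
are numbered as in the arXiv version.

Varieties are irreducible and defined over $\C$; for other fields of
characteristic zero see \ref{fields}. Sheaves and their sections are
algebraic, whereas compactness refers to the classical topology.

\section{Logarithmic $m$-canonical forms on singular varieties}

\subsection{Logarithmic forms and integrability}

\begin{nota}\label{nota}
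Let $X$ be a normal variety of dimension $n$ and $D$ a reduced divisor on
$X$, possibly zero. Put $X^\circ=X\setminus(D\cup\Sing X)$, and choose
$\sigma$ and $\sum E_i$ as in the introduction, using Hironaka's theorem.
By an \emph{$m$-form}, $m\ge1$, we mean a rational section of the $m$-th
power of the canonical bundle. For an $m$-form $\eta\neq0$ let $a_i(\eta)$
be the order of $\sigma^*\eta$ along $E_i$.

We call $\eta$ \emph{logarithmic}, resp.\ \emph{$L^2$}, on $X$ if it is
regular on $X^\circ$ and
$$
a_i(\eta)\ge-m,\qquad\text{resp.}\qquad a_i(\eta)>-m,\qquad\text{for all }i.
$$
The same terms apply to Zariski open subsets of $X$. Together with $0$,
such forms are by definition the sections of the coherent sheaves
$\cL^m_{X,D}$, resp.\ $\cL^{2,m}_{X,D}$.

If $\eta=g\,(dz_1\wedge\dots\wedge dz_n)^m$ in local coordinates, then
$|g|^{2/m}$ times Lebesgue measure does not depend on the coordinates. This
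defines a measure $\mu_\eta$ on $X$, for which proper subvarieties are null
sets. For $\eta\ne0$ it is positive on all nonempty open sets.
\end{nota}

\begin{lem}\label{crit}
Let $\eta\ne0$ be an $m$-form that is regular on $X^\circ$.
\begin{enumerate}
\item[(a)] {\rm (Sakai)} The form $\eta$ is $L^2$ on $X$ if and only if
$\mu_\eta$ is finite on compact subsets of $X$.
\item[(b)] Let $h\ne0$ be a regular function on $X$ that vanishes on
$D\cup\Sing X$. Then $\eta$ is logarithmic on $X$ if and only if the
$mN$-form $h\eta^N$ is $L^2$ on $X$ for every $N\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a_i=a_i(\eta)$.

(a) The map $\sigma$ is proper and is an isomorphism off null sets, so we
may test finiteness on $X'$. In coordinates adapted to $\sum E_i$ the
density of the measure is $|g|^{2/m}\prod|z_i|^{2a_i/m}$, where $g$ is
holomorphic and does not vanish identically on any $E_i=\{z_i=0\}$. If all
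$a_i>-m$, this is locally integrable by Fubini's theorem. If some
$a_i\le-m$, then near a general point of $E_i$ it is at least a positive
multiple of $|z_i|^{-2}$, which is not integrable.

(b) Let $b_i\ge1$ be the order of $\sigma^*h$ along $E_i$. The inequality
$b_i+Na_i>-mN$ holds for all $N\ge1$ if and only if $a_i\ge-m$.
\end{proof}

Applied to affine open subsets, the lemma shows that both sheaves are
independent of $\sigma$. In particular, automorphisms of $(X,D)$ preserve
them.

\subsection{Log canonical and $L^2$-log terminal pairs}

\begin{sit}\label{incl}
Since $X$ is normal, $\sigma$ is an isomorphism over a smooth open set
whose complement has codimension at least two. Hence there are inclusions
$$
\cL^m_{X,D}\subseteq\cO_X(m(K_X+D)),\qquad
\cL^{2,m}_{X,D}\subseteq\cO_X(mK_X+(m-1)D),
$$
and they are equalities near a general point of any prime divisor on $X$.
The two quotient sheaves are denoted by $\Lambda^m_{X,D}$ and
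$\Delta^m_{X,D}$.
\end{sit}

\begin{defi}
The pair $(X,D)$ is \emph{$L^2$-log terminal} ($L^2$-lt) if
$\Delta^m_{X,D}=0$ for all $m\ge1$. It is \emph{log canonical} (lc) if,
locally on $X$, some sheaf $\cO_X(r(K_X+D))$, $r\ge1$, is generated by a
single logarithmic form $\theta$.
\end{defi}

The latter is the usual definition: $K_X+D$ is $\Q$-Cartier, and the log
discrepancies $1+a_i(\theta)/r$ are nonnegative. An SNC divisor on a smooth
variety has both properties, as one sees by taking $\sigma=\mathrm{id}$.

\begin{sit}\label{lc}
If $(X,D)$ is lc, then $\Lambda^m_{X,D}=0$ for all $m\ge1$. Indeed, a nonzero local
section $\eta$ of $\cO_X(m(K_X+D))$ satisfies $\eta^r=g\theta^m$ with $g$
regular, so that $ra_i(\eta)\ge ma_i(\theta)\ge-mr$. When $K_X+D$ is
$\Q$-Cartier, the converse is immediate from the definition.
\end{sit}

\section{Logarithmic $m$-canonical forms on quasihomogeneous varieties}

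\subsection{The degree criterion}

\begin{nota}\label{graded}
Let $A=\bigoplus_{\nu\ge0}A_\nu$ be a normal domain of finite type over
$\C$ with $A_+=\bigoplus_{\nu>0}A_\nu\ne0$. The group $\C^*$ acts on
$V=\Spec A$ by $a(t.x)=t^\nu a(x)$ for $a\in A_\nu$. The fixed point set is
the \emph{vertex set} $V_0=V(A_+)$, and $V^*=V\setminus V_0$. Let $D$ be a
reduced invariant divisor on $V$, and put $D^*=D\cap V^*$. A form $\eta$ is
\emph{homogeneous of degree $k$} if $t^*\eta=t^k\eta$ for all $t\in\C^*$.

The ideal of the invariant closed set $D\cup\Sing V\cup V_0$ is nonzero,
homogeneous and contained in $A_+$. We fix a homogeneous element $h\ne0$ of
this ideal; its degree $e$ is positive. The modules
$$
L^m_{A,D}=H^0(V,\cL^m_{V,D}),\qquad L^{2,m}_{A,D}=H^0(V,\cL^{2,m}_{V,D}),
$$
their analogues on $V^*$, and
$\omega_A^{[m]}(lD)=H^0(V,\cO_V(mK_V+lD))$ are $\C^*$-stable subspaces of
the graded module $(\bigwedge^n\Omega_{A_h})^{\otimes m}$, where
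$n=\dim V$. Hence they are graded.
\end{nota}

\begin{thm}[{\cite[Thm.~2.10]{FZ}}]\label{main}
If $D$ contains the divisorial part of $V_0$, then
$$
L^m_{A,D}=H^0(V^*,\cL^m_{V,D})_{\ge0}\quad\text{and}\quad
L^{2,m}_{A,D}=H^0(V^*,\cL^{2,m}_{V,D})_{>0}.
$$
\end{thm}

We prove a slightly sharper statement, in which $D$ is any reduced
invariant divisor.

\begin{prop}\label{key}
Let $\eta\ne0$ be a homogeneous $m$-form of degree $k$ that is regular on
$V^\circ=V\setminus(D\cup\Sing V)$.
\begin{enumerate}
\item[(a)] If $\eta$ is $L^2$ (resp.\ logarithmic) on a Zariski
neighbourhood of some point of $V_0$, then $k>0$ (resp.\ $k\ge0$).
\item[(b)] If $\eta$ is $L^2$ (resp.\ logarithmic) on $V^*$ and $k>0$
(resp.\ $k\ge0$), then $\eta$ is $L^2$ (resp.\ logarithmic) on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The $L^2$ case.} Embed $V$ in $\C^s$ by homogeneous generators $x_i$
of $A$, of degrees $w_i\ge0$. For $p\in V_0$ and $\varepsilon>0$ put
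$$
Q=\{x\in V:|x_i-p_i|\le\varepsilon\text{ for all }i\},\qquad
\rho(x)=\max_{w_i>0}|x_i/\varepsilon|^{1/w_i}.
$$
Then $Q$ is a compact neighbourhood of $p$. It is defined by $\rho\le1$ and
by conditions on the coordinates of degree $0$, which the action fixes.
Moreover $\rho(t.x)=|t|\rho(x)$ and $V_0=\{\rho=0\}$. So the shell
$S=\{x\in Q:\rho(x)>1/2\}$ is relatively compact in $V^*$, and
$Q\setminus V_0$ is the disjoint union of the sets $2^{-j}.S$, $j\ge0$.
From $t^*\eta=t^k\eta$ we get $\mu_\eta(t.S)=|t|^{2k/m}\mu_\eta(S)$.
Therefore
$$
0<\mu_\eta(Q)=\mu_\eta(S)\sum_{j\ge0}4^{-jk/m}.
$$

Now use \ref{crit}(a). In the situation of (a), take for $p$ the given point.
For small $\varepsilon$ we have $\mu_\eta(Q)<\infty$, so the series
converges and $k>0$. In the situation of (b), both factors on the right are
finite for every $p\in V_0$. Thus $\mu_\eta$ is locally finite along $V_0$
as well as on $V^*$, and $\eta$ is $L^2$ on $V$.

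\emph{The logarithmic case.} By \ref{crit}(b), $\eta$ is logarithmic on a
Zariski open set if and only if all the forms $h\eta^N$, $N\ge1$, are $L^2$
there. These forms are regular on $V^\circ$ and homogeneous of degree
$e+Nk$. As $e>0$, all these degrees are positive if and only if $k\ge0$.
So both assertions follow from the $L^2$ case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption $V_0\cap V^\circ$ has codimension at least two. A form that
is logarithmic or $L^2$ on $V^*$ is therefore regular on $V^\circ$. Apply
\ref{key} to its homogeneous components.
\end{proof}

\subsection{Singularities and plurigenera of quasihomogeneous varieties}

Write $\Lambda^m_{A,D}$ and $\Delta^m_{A,D}$ for the modules of global
sections of $\Lambda^m_{V,D}$ and $\Delta^m_{V,D}$. In \cite{FZ} the next
theorem is stated for $D$ containing the divisorial part of $V_0$. We do
not need this assumption.

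\begin{thm}[{\cite[Thm.~2.15(a),(b)]{FZ}}]\label{formulas}
In the setting of \ref{graded} we have, for all $m\ge1$:
\begin{enumerate}
\item[(a)] If $(V^*,D^*)$ is lc, then
$$
L^m_{A,D}=\omega_A^{[m]}(mD)_{\ge0},\qquad
\Lambda^m_{A,D}\cong\omega_A^{[m]}(mD)_{<0}.
$$
\item[(b)] If $(V^*,D^*)$ is $L^2$-lt, then
$$
L^{2,m}_{A,D}=\omega_A^{[m]}((m-1)D)_{>0},\qquad
\Delta^m_{A,D}\cong\omega_A^{[m]}((m-1)D)_{\le0}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \ref{incl}, $L^m_{A,D}$ is a graded submodule of
$\omega_A^{[m]}(mD)$. A nonzero homogeneous element of the larger module is
regular on $V^\circ$, and it is logarithmic on $V^*$ by \ref{lc}. By
\ref{key} it lies in $L^m_{A,D}$ if and only if its degree is nonnegative.
Since $V$ is affine, $\Lambda^m_{A,D}$ is the quotient of the two modules.

(b) The elements of $\omega_A^{[m]}((m-1)D)$ are regular on $V^\circ$, and
they are $L^2$ on $V^*$ by hypothesis. Conclude by \ref{key} in the same
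way.
\end{proof}

\begin{cor}\label{cor}
Suppose that $V^*$ is smooth and $D^*$ is an SNC divisor.
\begin{enumerate}
\item[(a)] If $D$ is the divisor of $P\in A_d$, then multiplication by
$P^m$, resp.\ $P^{m-1}$, gives isomorphisms
$$
L^m_{A,D}\cong(\omega_A^{[m]})_{\ge md},\qquad
L^{2,m}_{A,D}\cong(\omega_A^{[m]})_{>(m-1)d}.
$$
\item[(b)] If $K_V+D$ is $\Q$-Cartier, then $(V,D)$ is lc if and only if
$\omega_A^{[m]}(mD)_{<0}=0$ for all $m\ge1$.
\item[(c)] If $D=0$ and $V_0=\{p\}$, then the plurigenera
$\lambda_m=\dim(\Lambda^m_{V,0})_p$ and
$\delta_m=\dim(\Delta^m_{V,0})_p$ are
$$
\lambda_m=\dim(\omega_A^{[m]})_{<0},\qquad
\delta_m=\dim(\omega_A^{[m]})_{\le0}.
$$
\end{enumerate}
\end{cor}

\begin{proof}
Both parts of \ref{formulas} apply. For (a) note that
$\omega_A^{[m]}(lD)=P^{-l}\omega_A^{[m]}$. For (b) use \ref{lc}. In (c) the
two sheaves are supported at $p$.
\end{proof}

\subsection{The weighted blowup}

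\begin{sit}\label{charts}
The \emph{weighted blowup} of $V$ is
$\tau:V'=\Proj\bigoplus_{j\ge0}A_{\ge j}\to V$. Put
$E=\tau^{-1}(V_0)_\red$ and $D'=\tau^{-1}(D)_\red\cup E$. We write $a[j]$
for an element $a\in A_{\ge j}$ placed in degree $j$ of this Rees algebra.
For $0\ne f\in A_d$, $d>0$, let $V_f=\Spec A_f\subseteq V^*$. The chart
of $V'$ where $f[d]$ does not vanish is
$$
U_f=\Spec B,\qquad B=\bigcup_{l\ge0}f^{-l}A_{\ge ld}=(A_f)_{\ge0}.
$$
We need two elementary facts about these charts.

(i) \emph{The pair $(U_f,D'\cap U_f)$ is again as in \ref{graded}, its
vertex set is the prime divisor $E\cap U_f$, and $U_f^*=V_f$.} Indeed, $B$
is finitely generated by Gordan's lemma. It is normal because it is the
intersection of $A_f$ with the ring of the valuation given by lowest
degree. For $g\in B_\nu$, $\nu>0$, we have $g^d=f^\nu(g^d/f^\nu)\in fB$.
So the prime ideal $B_+$ is the radical of $fB$ and of $A_+B$. Finally
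$B_f=A_f$.

(ii) \emph{If sets $V_{f_i}$ cover $V^*$, then the charts $U_{f_i}$ cover
$V'$.} Indeed, let $d_i=\deg f_i$, $g\in A_\nu$ and $1\le j\le\nu$. For
large $N$ the Nullstellensatz gives $g^N=\sum c_if_i$ with
$c_i\in A_{N\nu-d_i}$. Then $g[j]^N=\sum c_i[Nj-d_i]\,f_i[d_i]$.
\end{sit}

\begin{thm}[{\cite[Thm.~2.15(c)]{FZ}}]\label{blowup}
If $(V^*,D^*)$ is $L^2$-lt, resp.\ lc, then $(V',D')$ has the same
property.
\end{thm}

\begin{proof}
We apply \ref{key} on a chart $U=U_f$, at a general point $p$ of its vertex
set $E\cap U$. Near $p$ the inclusions of \ref{incl} are equalities.

Let $(V^*,D^*)$ be $L^2$-lt. A nonzero homogeneous section of
$\cO_U(mK_U+(m-1)D')$ is $L^2$ near $p$, so it has positive degree by
\ref{key}(a). It is also $L^2$ on $U^*=V_f$, hence on $U$ by \ref{key}(b).
As $U$ is affine, this proves that $(U,D'\cap U)$ is $L^2$-lt.

Now let $(V^*,D^*)$ be lc, with $r(K_V+D)$ Cartier on $V^*$. Given
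$x\in V^*$, some homogeneous $\theta\in\omega_A^{[r]}(rD)$ generates
$\cO_V(r(K_V+D))$ at $x$. The set where $\theta$ fails to generate is closed
and invariant. So $\theta$ generates on some $V_f\ni x$, and by
\ref{charts}(ii) it suffices to treat the charts $U=U_f$ obtained in this
way. With $d=\deg f$ and $m=rd$, the $m$-form
$$
\eta=\theta^d/f^{\deg\theta}
$$
has degree $0$ and generates $\cO_U(m(K_U+D'))$ on $U^*$. It is logarithmic
on $U^*$ by \ref{lc}. By \ref{key} it is logarithmic on $U$ but not $L^2$
near $p$, so its pole along $E$ has order exactly $m$. Thus $\eta$ is a
logarithmic generator of $\cO_U(m(K_U+D'))$ on all of $U$, which means that
$(U,D'\cap U)$ is lc.
\end{proof}

\begin{rem}\label{fields}
Theorems \ref{main}, \ref{formulas} and \ref{blowup} hold over any field of
characteristic zero. Their deduction from \ref{key} is algebraic. The data
in \ref{key}, together with a resolution, are defined over a finitely
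generated subfield, which embeds in $\C$. Extension of the ground field
changes neither regularity nor the orders $a_i(\eta)$. It may split $V$ into
a disjoint union of normal quasihomogeneous varieties, and \ref{key}
applies to each of them.
\end{rem}

\end{document}
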